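\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\STAB}{\mathrm{STA}_{\mathbf B}}
\newcommand{\KB}{\mathrm{K}_{\mathcal B}^{\mathcal C}}
\newcommand{\bt}{\mathbf B}
\newcommand{\St}{\mathbf S}
\newcommand{\lin}{\multimap}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\lif}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\AND}{\ \mathtt{and}\ }
\newcommand{\prog}{\mathcal P}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Unif}{\mathcal U}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\spc}{\mathtt{space}}
\newcommand{\Op}{\mathsf{Op}}
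\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\init}{\mathtt{init}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\Step}{\mathtt{Step}}
\newcommand{\Lev}{\mathtt{Lev}}
\newcommand{\Eval}{\mathtt{Eval}}
\newcommand{\code}[1]{\underline{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{An Implicit Characterization of $\ATIME(n^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact power of each degree of $\STAB$, the type system by which Gaboardi, Marion and Ronchi Della Rocca characterized PSPACE. For every $d\ge1$, the programs of degree $d$ decide exactly the languages in alternating time $O(n^d)$. For $d\ge2$ the same class is obtained from terms with a single typing $!\St\lin\bt$ of degree $d$. Soundness is proved by charging the input to the terms it iterates, and by checking the runs of a closure machine through a pebble game. Conversely, polymorphism lets us build arrays of $n^d$ booleans within degree $d$. We also lower the space bound of the original evaluation machine from $6|M|^{3d+3}$ to $|M|^{d+2}$, and we show that this exponent is optimal for every $d$.
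\end{abstract}

\section{Introduction}

This paper belongs to Implicit Computational Complexity, which describes complexity classes by restrictions on programs. The type systems derived from light logics attach an integer to each well typed program, and this integer controls the exponent of a polynomial bound on its evaluation. A characterization theorem usually identifies the union of the classes obtained as the integer varies. We ask what can be computed when it is fixed, and we answer this question for the system $\STAB$ of Gaboardi, Marion and Ronchi Della Rocca \cite{GMR}.

\medskip
\textbf{Soft types and polynomial space}
The system $\STAB$ adds booleans and a conditional to the type assignment of \cite{GR}, which comes from Lafont's Soft Linear Logic \cite{Lafont}. The test and the branches of a conditional share their context. The relevant integer is the \emph{degree} of a derivation, that is, the nesting depth of the promotion rule. The main result of \cite{GMR} has two halves. A program $M$ of degree $d$ is evaluated by a machine $\KB$ in space at most $6|M|^{3d+3}$, and every language in PSPACE is decided at some degree.

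At a fixed degree the two halves are far apart. An alternating Turing machine running in time $n^k$ is encoded in \cite{GMR} by a derivation of degree at least $2k+1$. For such a derivation, the soundness theorem gives a space bound of exponent at least $6k+6$.

\medskip
\textbf{Contribution}
We close this gap. Let $\Lang_d$ be the class of languages decided by programs of degree at most $d$ on Church-encoded strings. We prove (Theorem~\ref{thm:main}) that
\[
\Lang_d=\ATIME(n^d)\qquad\text{for every }d\ge1 .
\]
Here $\ATIME(n^d)$ is time $O(n^d)$ on multitape alternating Turing machines, so not even a logarithmic factor is lost. It follows that the degrees form a strict hierarchy and that $\Lang_d\subseteq\DSPACE(n^d)$.

As in \cite{GMR}, a term decides a language when its application to each input is a program with the right value. This allows the typing to depend on the input, and our upper bound holds in that generality. For $d\ge2$ our programs have one typing for all inputs. For $d=1$ their typing depends on the length of the input.

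We also settle the space consumption of $\KB$ itself (Theorem~\ref{thm:space}). It is at most $|M|^{d+2}$, and for each $d$ this is attained up to a constant factor. A machine with pointers needs only $O(|M|^{d+1}\log|M|)$ bits. For $d\ge1$, an evaluator with exponent below $d+1$ would give a polynomial improvement of the classical simulation of alternating time by deterministic space (Corollary~\ref{cor:eval}).

\medskip
\textbf{Related works}
The closest work is \cite{GMR}. Our measures are variants of its space weight and its sliced occurrences, which build on \cite{Lafont}. Reading a modality as a bound on the number of uses goes back to Bounded Linear Logic \cite{GSS}. Hofmann \cite{Hofmann} had observed that a conditional with shared context gives access to PSPACE-complete problems. Capdevielle \cite{Cap} transferred the characterization of \cite{GMR} to a light affine system. He proves soundness with an alternating Krivine machine, and we adopt its treatment of the conditional. These works characterize PSPACE as a whole, and we know of no earlier identification of the individual degrees. In a different setting, Marion \cite{Marion} captures each class $\mathrm{DTIME}(n^k)$ by first-order tiered recursion.

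Our proof uses two classical theorems: the bound of Dymond and Tompa \cite{DT} on the two-person pebble game, and Lynch's logical definition of linear time \cite{Lynch}. A logarithmic saving for pointer machines, in space instead of alternating time, appears in \cite{HLMW}. Our closure machine is Krivine's \cite{Krivine} with the well known elimination of chains of variables; see \cite{SGM,ADV}. Evaluating quantifiers by typed iteration is in the tradition of Statman and Mairson \cite{Mairson}. Nguy\~{\^e}n and Pradic \cite{NP} used type abstraction to represent finite domains in a light logic.

\medskip
\textbf{Outline of the paper}
Section~2 recalls $\STAB$ and introduces labelled terms and their weight. Section~3 proves the optimal bound for $\KB$ and presents the closure machine. Section~4 proves soundness for $\ATIME(n^d)$, and Section~5 proves completeness. Section~6 discusses what is left open.

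\section{Soft Type Assignment with Booleans and Labels}

We first recall the system of \cite{GMR}. We then record on terms the part of a derivation that governs the cost of evaluation.

\begin{definition}[$\STAB$]\
\begin{enumerate}
\item \emph{Terms} are given by $M::=x\mid\zero\mid\one\mid\lambda x.M\mid MM\mid\lif MMM$. The constant $\zero$ means true. Reduction is generated by $\beta$ and by $\lif b{N_\zero}{N_\one}\to N_b$ for $b\in\{\zero,\one\}$. The \emph{size} $|M|$ counts the occurrences of variables, constants, abstractions and conditionals. Applications are not counted.
\item \emph{Linear types} are $A::=\bt\mid\alpha\mid\sigma\lin A\mid\forall\alpha.A$, and \emph{types} are $\sigma::=A\mid{!\sigma}$. The rules are in Table~\ref{tab:rules}.
\item The \emph{degree} of a derivation is the largest number of rules $(sp)$ on one of its branches. A \emph{program} is a closed term of type $\bt$. We write $\prog_d$ for the set of programs having a derivation of degree at most $d$.
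\end{enumerate}
\end{definition}

\begin{table}[ht]
\begin{gather*}
\frac{}{x:A\vdash x:A}\,(Ax)\qquad
\frac{}{\vdash b:\bt}\,(\bt_bI)\qquad
\frac{\Gamma\vdash M:\sigma}{\Gamma,x:A\vdash M:\sigma}\,(w)\qquad
\frac{\Gamma\vdash M:\sigma}{!\Gamma\vdash M:{!\sigma}}\,(sp)\\[2mm]
\frac{\Gamma,x:\sigma\vdash M:A}{\Gamma\vdash\lambda x.M:\sigma\lin A}\,(\lin I)\qquad
\frac{\Gamma\vdash M:\sigma\lin A\quad\Delta\vdash N:\sigma}{\Gamma,\Delta\vdash MN:A}\,(\lin E)\\[2mm]
\frac{\Gamma,x_1:\sigma,\dots,x_n:\sigma\vdash M:\tau}{\Gamma,x:{!\sigma}\vdash M[x/x_1,\dots,x/x_n]:\tau}\,(m)\qquad
\frac{\Gamma\vdash M:\bt\quad\Gamma\vdash N_\zero:A\quad\Gamma\vdash N_\one:A}{\Gamma\vdash\lif M{N_\zero}{N_\one}:A}\,(\bt E)\\[2mm]
\frac{\Gamma\vdash M:A\quad\alpha\text{ not free in }\Gamma}{\Gamma\vdash M:\forall\alpha.A}\,(\forall I)\qquad
\frac{\Gamma\vdash M:\forall\alpha.A}{\Gamma\vdash M:A[A'/\alpha]}\,(\forall E)
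\end{gather*}
\caption{The system $\STAB$. In $(\lin E)$ the two contexts have disjoint domains.}
\label{tab:rules}
\end{table}

Reduction is confluent, and every program reduces to a boolean \cite{GMR}, called its \emph{value}. A string $s=b_0\cdots b_{n-1}$ is encoded by
\[
\code s=\lambda c.\lambda z.\,c\,b_0(\cdots(c\,b_{n-1}\,z)\cdots).
\]
This term has type $\St=\forall\alpha.\,!(\bt\lin\alpha\lin\alpha)\lin\alpha\lin\alpha$ with degree $0$.

\begin{definition}
A closed term $F$ \emph{decides} $L\subseteq\{\zero,\one\}^*$ if $F\code s$ reduces to $\zero$ for $s\in L$ and to $\one$ for $s\notin L$.
\begin{enumerate}
\item $\Lang_d$ is the class of languages decided by a term $F$ such that $F\code s\in\prog_d$ for every $s$.
\item $\Unif_d$ is the class of languages decided by a term $F$ such that $\vdash F:{!\St}\lin\bt$ has a derivation of degree at most $d$.
\end{enumerate}
\end{definition}

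The first item is the $\bt$-programmability of \cite{GMR} with the degree fixed. Since $\vdash\code s:{!\St}$ has degree $1$, we have $\Unif_d\subseteq\Lang_d$ for $d\ge1$.

\subsection{Labelled terms}

In a \emph{labelled term}, each abstraction $\lambda^kx.M$ and each application $M\cdot_kN$ carries a natural number $k$. We omit labels when they play no role. The \emph{depth} of an occurrence is the sum of the labels of the applications in whose argument it lies.

Labelled terms are typed in Curry-style System F with booleans, with unrestricted contexts and with one arrow $\to_k$ for each $k$. The arrow $\to_k$ is introduced by $\lambda^k$ and eliminated by $\cdot_k$. The usual proofs of generation and subject reduction \cite[\S4.2]{Bar} apply, since type substitution does not affect labels. In particular, a constant has only types $\forall\vec\alpha.\bt$, and $\lambda^kx.M$ has only types $\forall\vec\alpha.(A\to_kA')$. So the two labels of a typable $\beta$-redex agree, a constant is never applied, and an abstraction does not have type $\bt$.

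\begin{definition}
Fix an integer $r\ge1$. The \emph{weight} $w(M)$ and the \emph{weighted occurrences} $\occ(x,M)$ are defined as follows. Variables and constants have weight $0$. We set $\occ(x,x)=1$, and $\occ(x,M)=0$ if $x$ is not free in $M$. Moreover, for $y\ne x$:
\[
\begin{array}{c|c|c}
M&w(M)&\occ(x,M)\\\hline
\lambda^ky.P&1+w(P)&\occ(x,P)\\
P\cdot_kQ&1+w(P)+r^kw(Q)&\occ(x,P)+r^k\occ(x,Q)\\
\lif{P_1}{P_2}{P_3}&1+\max_iw(P_i)&\max_i\occ(x,P_i)
\end{array}
\]
An \emph{$r$-program} is a closed labelled term of type $\bt$ in which every subterm $\lambda^kx.P$ satisfies $\occ(x,P)\le r^k$.
\end{definition}

\begin{lemma}[Labelling]\label{lem:label}
Every $M\in\prog_d$ has a labelling in which all depths are at most $d$ and the following hold.
\begin{enumerate}
\item If $r\ge|M|$, then $M$ is an $r$-program and $w(M)\le(|M|-1)r^d$.
\item Let $r\ge3|M|$. If $\lambda^kx.P$ is a subterm without conditionals and $x$ occurs at least twice in $P$, then $3\,\occ(x,P)\le r^k$.
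\end{enumerate}
\end{lemma}

\begin{proof}
Take a derivation of degree at most $d$. Give the label $k$ to each rule $(\lin I)$ or $(\lin E)$ whose argument type is $!^kA$ with $A$ linear. Translate $!^kA\lin A'$ by the arrow $\to_k$, and erase the outer modalities in judgments. This commutes with the substitution of linear types, so it gives a typing of the labelled term.

By induction, a subderivation of $\Gamma\vdash P:{!^jA}$ has degree at least $j$ plus the largest depth in $P$. This bounds the depths. We also prove by induction that
\begin{equation}\label{eq:occ}
r^j\,\occ(x,P)\le r^k\qquad\text{for each }x:{!^kA'}\text{ in }\Gamma .
\end{equation}
The rule $(sp)$ multiplies both sides by $r$. In $(\lin E)$ the variable belongs to only one premise, and the hypothesis for that premise is the required inequality. In $(\bt E)$ we take a maximum. If $x$ is created by $(m)$, at most $|M|$ of the merged variables $x_i$ occur in the subject $P'$ of the premise. Hence
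\begin{equation}\label{eq:mux}
r^j\,\occ(x,P)\le\sum_ir^j\,\occ(x_i,P')\le|M|\,r^{k-1}.
\end{equation}
The other cases are immediate. Applying \eqref{eq:occ} to the premises of $(\lin I)$ shows that $M$ is an $r$-program. A term has fewer applications than leaves, so $M$ has at most $|M|-1$ inner nodes. Each contributes at most $r^d$ to $w(M)$.

For the second point, repeat the induction with $r^k/3$ on the right of \eqref{eq:occ}, for the variables that occur at least twice in a subject without conditionals. The rules $(Ax)$ and $(w)$ create no such variable, and \eqref{eq:mux} covers those created by $(m)$.
\end{proof}

\subsection{Weight and head reduction}

The machines below work at the head of a closed term, so the next lemma is all we need about reduction.

\begin{lemma}[Head steps]\label{lem:head}
Let $M$ be an $r$-program.
\begin{enumerate}
\item If $M=(\lambda x.P)NV_1\cdots V_m$, then $P[N/x]V_1\cdots V_m$ is an $r$-program of weight at most $w(M)-2$.
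\item If $M=(\lif P{Q_\zero}{Q_\one})V_1\cdots V_m$, then each $Q_bV_1\cdots V_m$ is an $r$-program of weight at most $w(M)-1$, and $P$ is an $r$-program of weight at most $w(M)-m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new terms have type $\bt$ by generation and subject reduction. Since $N$ is closed, substituting it does not change the weighted occurrences of any other variable. So the new terms are $r$-programs. An induction on $P$ gives
\begin{equation}\label{eq:subst}
w(P[N/x])\le w(P)+\occ(x,P)\,w(N).
\end{equation}
If the redex has label $k$, the right side is at most $w(P)+r^kw(N)$, while the redex weighs $2+w(P)+r^kw(N)$. The arguments $V_i$ contribute equally before and after the step. The second point follows from the definition of $w$, since each argument contributes at least $1$.
\end{proof}

\section{Operational Semantics}

We consider two machines. The first is that of \cite{GMR}, and we find its space consumption. The second follows a single branch of a computation, and it is used in the soundness proof.

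\subsection{The space of the machine $\KB$}

The machine $\KB$ derives \emph{configurations} $\mathcal C,\mathcal A\models P\Downarrow b$ by the rules of Table~\ref{tab:K}. Here $P$ is the \emph{subject}, $\mathcal A$ is a list of assignments $x:=N$, and $\mathcal C$ is a term with one hole $\circ$. A program $M$ of value $b$ has a derivation of $\circ,\varepsilon\models M\Downarrow b$ \cite{GMR}.

The size of a configuration is $|\mathcal C|+|\mathcal A|+|P|$, where the hole has size $1$ and $x:=N$ has size $|N|+1$. As in \cite{GMR}, $\spc(M)$ is the largest size of a configuration in the derivation. We read derivations from the root upwards.

\begin{table}[ht]
\begin{gather*}
\frac{}{\mathcal C,\mathcal A\models b\Downarrow b}\qquad
\frac{\mathcal C,\mathcal A@[x':=N]\models P[x'/x]\vec V\Downarrow b}{\mathcal C,\mathcal A\models(\lambda x.P)N\vec V\Downarrow b}\,(\beta)\qquad
\frac{[x:=N]\in\mathcal A\quad\mathcal C,\mathcal A\models N\vec V\Downarrow b}{\mathcal C,\mathcal A\models x\vec V\Downarrow b}\,(h)\\[2mm]
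\frac{\mathcal C[(\lif\circ{Q_\zero}{Q_\one})\vec V],\mathcal A\models P\Downarrow a\qquad\mathcal C,\mathcal A\models Q_a\vec V\Downarrow b}{\mathcal C,\mathcal A\models(\lif P{Q_\zero}{Q_\one})\vec V\Downarrow b}\,(\mathtt{if})
\end{gather*}
\caption{The machine $\KB$. The variable $x'$ is fresh.}
\label{tab:K}
\end{table}

Call a step $(h)$ \emph{growing} if the term $N$ that it fetches has size greater than $1$.

\begin{lemma}\label{lem:grow}
If $M$ is an $r$-program, each branch of its derivation has at most $w(M)$ growing steps.
\end{lemma}

\begin{proof}
Write the subject of a configuration as $P=HV_1\cdots V_m$, where $H$ is not an application. Let $P^{\mathcal A}$ be the closed term obtained by performing the assignments of $\mathcal A$, from the last to the first. A step $(h)$ does not change $P^{\mathcal A}$, and the other steps change it as in Lemma~\ref{lem:head}. So $P^{\mathcal A}$ is always an $r$-program. The quantity $\Phi=w(P^{\mathcal A})-m$ is nonnegative, and at the root it is at most $w(M)$.

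A step $(\beta)$ lowers the weight by at least $2$ and lowers $m$ by at most $1$. Passing to the right premise of $(\mathtt{if})$ lowers the weight and does not lower $m$. Passing to the left premise lowers the weight by at least $m+1$. All these steps therefore lower $\Phi$. A step $(h)$ never raises $\Phi$, and it lowers $\Phi$ when $N$ is an application.

Any other growing step fetches an abstraction or a conditional, so it is immediately followed by $(\beta)$ or $(\mathtt{if})$. Thus the growing steps correspond injectively to steps that lower $\Phi$.
\end{proof}

\begin{theorem}[Optimal Space Bound]\label{thm:space}
Let $d\ge0$.
\begin{enumerate}
\item Every $M\in\prog_d$ with $|M|\ge2$ satisfies $\spc(M)\le|M|^{d+2}$.
\item There are arbitrarily large $M\in\prog_d$ with $\spc(M)\ge\bigl(|M|/(4d+5)\bigr)^{d+2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By induction along a branch, the head of the subject, its arguments and the terms stored in $\mathcal A$ are subterms of $M$ with renamed variables. So a growing step adds at most $|M|-1$ to the size of the configuration.

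No other step increases this size. Indeed, $(\beta)$ moves $|N|+1$ units from the subject to $\mathcal A$. Passing to the left premise of $(\mathtt{if})$ moves $|Q_\zero|+|Q_\one|+1+\sum_i|V_i|$ units from the subject to $\mathcal C$. Passing to the right premise only erases. By Lemma~\ref{lem:label} with $r=|M|$ and Lemma~\ref{lem:grow},
\[
\spc(M)\le1+|M|+(|M|-1)^2|M|^d\le|M|^{d+2}.
\]

(2) Let $n\ge1$ and $I=\lambda x.x$, and write $f^nz$ for $f(\cdots(fz)\cdots)$. Put
\[
G_0=\lambda y.I^ny,\qquad G_{j+1}=(\lambda f.\lambda z.f^nz)\,G_j,\qquad M=G_d\,\zero .
\]
Then $G_j$ has type $\bt\lin\bt$ with degree $j$, and $|M|=(d+2)n+3d+3\le(4d+5)n$.

We claim that from a subject $G_jV$ the machine reaches the subject $V$ after adding at least $n^{j+2}$ to $|\mathcal A|$. For $j=0$ it stores the terms $I^iy'$ for $0\le i<n$, at a cost of $\sum_{i<n}(2i+2)\ge n^2$. For $j+1$ it stores $f':=G_j$ and $z':=V$, and reaches $(f')^nz'$. Each of the $n$ occurrences of $f'$ is then removed by a step $(h)$ followed by the run given by the induction hypothesis. A last step $(h)$ reaches $V$. The case $j=d$ gives the result.
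\end{proof}

\subsection{A closure machine}

Fix a program $M$. A \emph{closure} $(P,e)$ consists of an occurrence $P$ of a subterm of $M$ and an \emph{environment} $e$, which is a list assigning a closure to each binder above $P$. A \emph{state} $(P,e,\pi,b)$ consists of a closure, a stack $\pi$ of closures, and a boolean $b$ called the \emph{claim}.

The initial state is $(M,\varepsilon,\varepsilon,\zero)$. Each step receives two bits $a$ and $u$, which are used only at a conditional:
\[
\begin{array}{rcll}
(PQ,e,\pi,b)&\mapsto&(P,e,(Q,e)\cdot\pi,b)&\text{if $Q$ is not a variable}\\
(Px,e,\pi,b)&\mapsto&(P,e,e(x)\cdot\pi,b)\\
(\lambda x.P,e,\kappa\cdot\pi,b)&\mapsto&(P,(x,\kappa)\cdot e,\pi,b)\\
(x,e,\pi,b)&\mapsto&(Q,e',\pi,b)&\text{if }e(x)=(Q,e')\\
(\lif P{Q_\zero}{Q_\one},e,\pi,b)&\mapsto&(P,e,\varepsilon,a)&\text{if }u=\zero\\
(\lif P{Q_\zero}{Q_\one},e,\pi,b)&\mapsto&(Q_a,e,\pi,b)&\text{if }u=\one.
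\end{array}
\]
A state $(b',e,\varepsilon,b)$ with $b'$ a constant is \emph{final}. It \emph{accepts} if $b'=b$.

\begin{lemma}\label{lem:run}
Let $M$ be an $r$-program.
\begin{enumerate}
\item Every run reaches a final state within $2w(M)+1$ steps.
\item If $T$ bounds the length of all runs, then $M$ has value $\zero$ if and only if
\[
\exists a_1\forall u_1\cdots\exists a_T\forall u_T\ (\text{the run determined by these bits accepts}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A closure denotes a closed labelled term, obtained by substituting recursively for its free variables. A state denotes the term of its closure applied to the terms of its stack. Each stack entry keeps the label of the application that pushed it. Pushes and variable steps do not change the denoted term $D$, and the other steps change it as in Lemma~\ref{lem:head}. So $D$ is always an $r$-program, and by typing only final states have no successor.

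(1) The quantity $w(D)-\mathrm{length}(\pi)$ is nonnegative and starts at $w(M)$. Variable steps preserve it. Pushes lower it, and by Lemma~\ref{lem:head} so do the remaining steps. The first component of a stored closure is never a variable. Hence two variable steps are never consecutive, and the bound follows.

(2) Call a state correct if its claim is the value of $D$. A final state is correct exactly when it accepts. A state at a conditional is correct exactly when, for some $a$, both of its successors are correct. Any other state is correct exactly when its successor is. We conclude by induction on the number of remaining steps.
\end{proof}

\begin{remark}[Records]\label{rem:records}
Represent stacks and environments as linked lists. A step creates at most one list cell and modifies none, so we can name a cell by the time of its creation. A run is then a sequence of \emph{records} $R_0,\dots,R_T$. The record $R_t$ holds the state after $t$ steps and the cell created by step $t$, if any. A final state is repeated up to time $T$.

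A record consists of a bounded number of occurrences, times and bits. Suppose that at most $\ell$ binders lie above any occurrence of $M$. Then $R_t$ is computed from $M$, $a_t$ and $u_t$ by reading at most $\ell+2$ earlier records. The first is $R_{t-1}$, and the index of each further one is found in a record already read.
\end{remark}

\section{$\ATIME(n^d)$ Soundness}

Fix a closed term $F$ such that $F\code s\in\prog_d$ for all $s$, and let $n$ be the length of $s$. Lemmas~\ref{lem:label} and~\ref{lem:run} give runs of $O(n^{d+1})$ steps, with records of $O(\log n)$ bits. We first remove a factor $n$ from the number of steps. Then we remove the logarithm.

\subsection{The weight of the input}

The extra factor $n$ comes from the input, which has size $\Theta(n)$ and may lie at depth $d$. But a copy of the input does no work until it receives a term to iterate, and the weight of that term can pay for the work.

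\begin{lemma}\label{lem:input}
Let $n\ge2$ and $r=3|F\code s|$. Every run of the closure machine on $F\code s$ has at most $2(|F|+2)r^d+1$ steps.
\end{lemma}

\begin{proof}
Label $F\code s$ by Lemma~\ref{lem:label}, and write the labelled input as $\lambda^kc.\lambda z.Q_0$, where $Q_n=z$ and $Q_i=(c\,b_i)\cdot_{k_i}Q_{i+1}$. We have
\[
w(Q_i)=2+r^{k_i}w(Q_{i+1}),\qquad\occ(c,Q_i)=1+r^{k_i}\occ(c,Q_{i+1}).
\]
So $w(Q_0)=2q$, where $q=\occ(c,Q_0)$. By Lemma~\ref{lem:label}(2), $3q\le r^k$.

Mark this occurrence of $\code s$. Its copies inherit the mark, and a copy loses it when its first abstraction is consumed by a head step. Define $w'$ like $w$, except that a marked copy weighs $2$. Then $w'(F\code s)\le(|F|+2)r^d$.

We check that Lemma~\ref{lem:head} holds for $w'$. Marked copies are closed, so \eqref{eq:subst} remains valid. The only new case is a head redex $\code s\cdot_kN$ with $\code s$ marked, whose weight is $3+r^kw'(N)$. The term $N$ is closed. It is not a constant, because it is applied in the reduct, which is typable. Hence $w'(N)\ge1$, and
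\[
w'(\lambda z.Q_0[N/c])\le1+2q+q\,w'(N)\le1+3q\,w'(N)\le1+r^kw'(N).
\]
The weight drops by at least $2$, as required. The proof of Lemma~\ref{lem:run}(1) now applies with $w'$ in place of $w$, where a closure at the root of the input denotes a marked copy.
\end{proof}

\subsection{Proof of $\ATIME(n^d)$ Soundness}

The \emph{two-person pebble game} is played on a directed acyclic graph, starting with one challenged vertex. In each round the Pebbler puts pebbles on a nonempty set of vertices. The Challenger then either keeps the challenge or moves it to a vertex pebbled in that round. The Pebbler wins when, after the Challenger's move, all immediate predecessors of the challenged vertex carry pebbles.

\begin{fact}[Dymond and Tompa \cite{DT}]\label{fact:DT}
Fix $\Delta$. On every directed acyclic graph with $T$ vertices and indegree at most $\Delta$, and for every initial challenge, the Pebbler can win by placing $O(T/\log T)$ pebbles in total.
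\end{fact}

We play the game on the dependencies between records. The simulating machine has no time to write down this graph. It does not need to, because the records name the predecessors that must be read.

\begin{theorem}[Alternating Time Soundness]\label{thm:sound}
For every $d\ge1$, $\Lang_d\subseteq\ATIME(n^d)$.
\end{theorem}

\begin{proof}
Inputs with $n<2$ are handled by a table. By Lemma~\ref{lem:input}, there is an integer $C$ such that $T=Cn^d$ bounds all runs on $F\code s$. An occurrence in $F\code s$ is named by a tag from a fixed finite set and, inside $\code s$, by an index at most $n$. So records can be written with a fixed width of $O(\log T)$ bits. At most $|F|+2$ binders lie above any occurrence. By Remark~\ref{rem:records}, computing a record therefore requires a bounded number of earlier ones.

The alternating machine keeps a table of \emph{entries} $(t,R)$ with $0\le t\le T$. It proceeds in three phases.
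\begin{enumerate}
\item It writes $a_1,u_1,\dots,a_T,u_T$, choosing each $a_t$ existentially and each $u_t$ universally. These bits determine the true records $R_0,\dots,R_T$.
\item It guesses an entry $(T,R)$ with an accepting state, and this entry is challenged. Then, as often as it existentially chooses, it appends a nonempty batch of guessed entries, and universally either keeps the challenge or moves it to an entry of the batch. The challenged entry is kept on a separate tape. The machine rejects if this phase takes more than $C'T$ steps, for a constant $C'$ fixed below.
\item Let $(t,R)$ be the challenged entry. The machine recomputes record $t$ as in Remark~\ref{rem:records}, taking each earlier record from the first entry of the table with that index. It accepts if all the required entries exist and the result is $R$.
\end{enumerate}
The last phase scans the table a bounded number of times, finds $a_t$ and $u_t$, and reads a bounded number of input bits. So every phase takes time $O(T)$. By Lemma~\ref{lem:run}(2), it remains to show that the last two phases accept exactly when $R_T$ is accepting.

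Suppose $R_T$ is accepting. Consider the graph on $\{0,\dots,T\}$ with an edge from $t'$ to $t$ when the computation of $R_t$ reads $R_{t'}$. It is acyclic and has bounded indegree. The existential player follows the strategy of Fact~\ref{fact:DT} and always supplies true records. A round takes time linear in the length of its batch, so the second phase takes $O(T/\log T)\cdot O(\log T)=O(T)$ steps. Choose $C'$ to cover this bound. The last phase then accepts.

Suppose $R_T$ is not accepting. Call an entry $(t,R)$ false if $R\ne R_t$. The first entry is false. The universal player keeps the challenge on a false entry of least index in the table. This is possible, since the least index can decrease only through an entry of the latest batch. In the last phase, all entries of index less than $t$ are true. So the recomputation either fails or returns $R_t\ne R$, and the machine rejects.
\end{proof}

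\begin{remark}
Degree $0$ is degenerate. All applications have label $0$, while for $n\ge2$ the first abstraction of $\code s$ has a positive label by Lemma~\ref{lem:label}(2). No run can then enter the input. So a language in $\Lang_0$ contains all strings of length at least $2$ or none of them.
\end{remark}

\section{$\ATIME(n^d)$ Completeness}

The encoding of \cite{GMR} traverses the whole tape at each step of the simulated machine, which we cannot afford. We make all the alternating choices first, store them in arrays, and check the outcome by a fixed logical formula. The formula needs only a bounded number of operations on whole arrays, and these can be built within degree $d$. We write $[m]$ for $\{0,\dots,m-1\}$, and equality between terms means convertibility.

\subsection*{Tuples and connectives}

We use the standard encodings
\begin{gather*}
A_1\otimes\dots\otimes A_q=\forall\gamma.(A_1\lin\cdots\lin A_q\lin\gamma)\lin\gamma,\qquad
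\tup{M_1,\dots,M_q}=\lambda f.fM_1\cdots M_q,\\
\lambda\tup{x_1,\dots,x_q}.M=\lambda v.v(\lambda x_1\cdots x_q.M),\qquad M\circ N=\lambda z.M(Nz).
\end{gather*}
We let $M\AND N$ be $\lif MN\one$, we let $M\ \mathtt{or}\ N$ be $\lif M\zero N$, and we let $\mathtt{not}\ M$ be $\lif M\one\zero$. By $(\bt E)$, the operands of a connective may share linear variables. None of these constructions uses $(sp)$. Neither does weakening at a modal type, which is derived from $(w)$ and $(m)$.

\subsection*{Games and formulas}

Let $D$ be a finite linear order, let $h\ge2$ be even, and let $\varphi(X_1,\dots,X_h)$ be a property of subsets of $D$. Two players visit the points of $D$ in increasing order. At each point they decide its membership in $X_1,\dots,X_h$, in this order. The existential player decides for odd indices and the universal player for even ones. We write $\mathcal G\varphi$ if the existential player can force $\varphi$ to hold.

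\begin{fact}[Lynch \cite{Lynch}; see also \cite{GO}]\label{fact:Lynch}
Let a language over a finite alphabet be accepted in linear time by a nondeterministic multitape Turing machine. There is an existential monadic second-order sentence such that a word of length $m\ge1$ is in the language exactly when the sentence holds in $[m]$, equipped with the relation $x+y=z$ and the letter predicates of the word.
\end{fact}

For $s=b_0\cdots b_{n-1}$, put $W_s=\{i:b_i=\one\}$.

\begin{lemma}\label{lem:normal}
Let $d\ge1$ and $L\in\ATIME(n^d)$. There are an even $h$ and a monadic second-order formula $\psi(X_1,\dots,X_h)$ such that a string $s$ of length $n\ge1$ is in $L$ exactly when $\mathcal G\psi$ holds in the structure $([n^d],+,[n],W_s)$.
\end{lemma}

\begin{proof}
Take a machine for $L$ with binary branching that halts within $cn^d$ steps for all $n\ge1$, and let $h=2c$. A play consists of $cn^d$ pairs of bits, each made of an existential bit followed by a universal one. At step $t$, let the machine use the bit of the $t$-th pair that matches the kind of its state. Then $s\in L$ exactly when the existential player can force an accepting path.

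The predicates $[n],W_s,X_1,\dots,X_h$ form a word of length $n^d$ over a fixed alphabet. Given this word, a deterministic machine extracts $s$ and follows the path in linear time. Fact~\ref{fact:Lynch} gives $\psi$.
\end{proof}

Suppose now that $D$ comes with some unary and binary relations on its subsets, called \emph{atoms}. \emph{Formulas} are built by $\neg$, $\wedge$ and $\exists X$ from atoms applied to distinct set variables. Inclusion will always be an atom. So we can express equality, emptiness and being a singleton, and hence repeated arguments, point variables and membership. We can also express the reflexive transitive closure of a definable relation on points.

An \emph{operation} is an atom or the game $\mathcal G$. According to the case, its type is
\[
\alpha\lin\bt,\qquad\alpha\lin\alpha\lin\bt,\qquad\text{or}\qquad(\underbrace{\alpha\lin\cdots\lin\alpha}_{h}\lin\bt)\lin\bt .
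\]
Suppose the subsets of $D$ are coded by closed terms. A closed term \emph{represents} a relation if it maps codes to the corresponding truth value. A closed term $g$ represents $\mathcal G$ if $gk$ is the truth value of $\mathcal G\varphi$ whenever $k$ represents $\varphi$.

\begin{lemma}\label{lem:formula}
For each formula $\varphi(X_1,\dots,X_h)$ there are a list of operations, possibly with repetitions, and a closed term $\Eval_\varphi:\Op(\alpha)\lin\bt$ of degree $0$, where $\Op(\alpha)$ is the tensor of their types. Whenever $o_1,\dots,o_q$ represent these operations, $\Eval_\varphi\tup{o_1,\dots,o_q}$ is the truth value of $\mathcal G\varphi$.
\end{lemma}

\begin{proof}
We translate each subformula $\chi$ into a term $\chi^*$, giving set variables the type $\alpha$. An occurrence of an atom becomes a new variable applied to its arguments. Connectives become $\mathtt{not}$ and $\mathtt{and}$. An occurrence of $\exists X.\chi$ becomes $g(\lambda XY_2\cdots Y_h.\chi^*)$, with a new variable $g$ for the game and unused variables $Y_i$. This is correct because the existential player alone chooses the first set.

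Finally, form $g_0(\lambda X_1\cdots X_h.\varphi^*)$ and abstract the tuple of all the operation variables. Each of them occurs once, and set variables are shared only across connectives. So the degree is $0$. Correctness follows by induction on $\varphi$.
\end{proof}

\subsection*{Arithmetic on a grid}

Let $D=[n]^d$, identified with $[n^d]$ by $p\mapsto\sum_jp_jn^{j-1}$. The \emph{grid atoms} are the following, where $e$ ranges over $\{0,1\}^d$:
\[
\Inc_e(X,Y)\iff(X+e)\cap D\subseteq Y,\qquad\qquad\In(X)\iff(W_s)^d\subseteq X .
\]
In particular, $\Inc_0$ is inclusion.

\begin{lemma}\label{lem:grid}
For $d\ge2$, addition on $[n^d]$ and the predicates $[n]$ and $W_s$ are definable from the grid atoms, by formulas independent of $s$.
\end{lemma}

\begin{proof}
We have $q=p+e$ exactly when $\Inc_e(\{p\},\{q\})\wedge\neg\Inc_e(\{p\},\emptyset)$. The origin is the point with no predecessor in any direction. Represent a digit $a\in[n]$ by the point $(a,\dots,a)$. These are the points reached from the origin by steps $(1,\dots,1)$. We have $p_j=q_j$ exactly when $p$ and $q$ are connected by unit steps, forwards or backwards, in directions other than $j$. So the digits of a point are definable.

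For digits, $a+b=c$ holds exactly when $(b,c,0,\dots,0)$ is reached from $(0,a,0,\dots,0)$ by steps $(1,1,0,\dots,0)$. This also defines order and successor on digits. For a carry $\gamma\in\{0,1\}$, we have $a+b+\gamma=n+c$ exactly when some digit $a'$ satisfies $a+a'=n-1$ and $b=a'+c+(1-\gamma)$. Addition on $[n^d]$ is therefore a finite disjunction over the sequences of carries.

A point $p$ is in $[n]$ when $p_2=\dots=p_d=0$. It is in $W_s$ when, in addition, $(p_1,\dots,p_1)$ belongs to every $X$ satisfying $\In(X)$.
\end{proof}

\subsection*{Polymorphic iteration}

The type of an array depends on its length. We hide this type behind a quantifier, and we build the operations on arrays one dimension at a time. In the next definition, $\beta$ stands for the type of an array with $j-1$ dimensions, and $\alpha$ for the type of a sequence of such arrays.

\begin{definition}
A \emph{scheme} of dimension $d$ consists of linear types $\Op(\alpha)$ and $\Op_j(\beta,\alpha)$ with no other free variables, and of closed terms typed with degree $0$ as follows, for $1\le j\le d$ and $b\in\{\zero,\one\}$:
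\[
\begin{array}{ll}
\init:\Op(\bt),&\cons_j^b:\Op(\beta)\lin\Op_j(\beta,\alpha)\lin\Op_j(\beta,\alpha\otimes\beta),\\[1mm]
\nil_j:\Op_j(\beta,\bt),\qquad&\out_j:\Op_j(\beta,\alpha)\lin\Op(\alpha).
\end{array}
\]
Its \emph{results} on $s$ are $\omega_0=\init$ and $\omega_j=\out_j\,t_{j,n}$, where
\[
t_{j,0}=\nil_j,\qquad t_{j,i+1}=\cons_j^{b_i}\,\omega_{j-1}\,t_{j,i}.
\]
\end{definition}

Finitely many schemes combine into one, by taking tensors of the types and acting componentwise. The results are then the tuples of the separate results. The next lemma shows that each dimension costs one degree.

\begin{lemma}[Iteration]\label{lem:iter}
Take a scheme of dimension $d\ge1$ and a closed term $E:\Op(\alpha)\lin\bt$ of degree $0$. There is a closed term $F:{!\St}\lin\bt$ of degree $d$ such that $F\code s=E\,\omega_d$ for every $s$.
\end{lemma}

\begin{proof}
Put $\Lev_d=E$, and for $j=d,\dots,1$ define
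\begin{align*}
\Step_j&=\lambda b\,f\,t.\ \lif b{f(\cons_j^\zero\,u\,t)}{f(\cons_j^\one\,u\,t)},\\
\Lev_{j-1}&=\lambda u.\ s_j\ \Step_j\ \bigl(\lambda t.\Lev_j(\out_j\,t)\bigr)\ \nil_j .
\end{align*}
We show by downward induction that
\begin{equation}\label{eq:lev}
s_{j+1}:\St,\dots,s_d:\St\ \vdash\ \Lev_j:\forall\alpha.\,!^{d-j}\Op(\alpha)\lin\bt\qquad\text{with degree }d-j .
\end{equation}
The case $j=d$ is the hypothesis on $E$. Assume \eqref{eq:lev} for some $j\ge1$. Put $\ell=d-j$ and
\[
H=\forall\alpha.\,!^\ell\Op_j(\beta,\alpha)\lin\bt .
\]
With $\ell$ rules $(sp)$ we derive
\[
u:{!^\ell\Op(\beta)},\ t:{!^\ell\Op_j(\beta,\alpha)}\ \vdash\ \cons_j^b\,u\,t:{!^\ell\Op_j(\beta,\alpha\otimes\beta)} .
\]
Apply $f:H$, instantiated at $\alpha\otimes\beta$, and form the conditional by weakening and $(\bt E)$. Abstract $t$ and generalize $\alpha$, which is no longer free in the context. Then abstract $f$ and $b$. One more rule $(sp)$ gives
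\[
u:{!^{\ell+1}\Op(\beta)}\ \vdash\ \Step_j:{!(\bt\lin H\lin H)}\qquad\text{with degree }\ell+1 .
\]

The term $\lambda t.\Lev_j(\out_j\,t)$ has type $H$ with degree $\ell$, since the $\ell$ new rules $(sp)$ enclose only $\out_j\,t$. Instantiate $s_j$ at $H$ and apply it to these two terms. Instantiate the result at $\bt$ and apply it to $\nil_j:{!^\ell\Op_j(\beta,\bt)}$, which has degree $\ell$. Abstracting $u$ and generalizing $\beta$ gives \eqref{eq:lev} for $j-1$.

Now $\init:{!^d\Op(\bt)}$ has degree $d$. Merge $s_1,\dots,s_d$ in $\Lev_0\,\init$ by $(m)$, and abstract the resulting variable. This gives $F:{!\St}\lin\bt$ with degree $d$.

Finally, $\Step_j\,b\,f\,t=f(\cons_j^b\,u\,t)$ for a constant $b$. When every $s_j$ is replaced by $\code s$, it follows that $\Lev_{j-1}\,\omega_{j-1}=\Lev_j(\out_j\,t_{j,n})=\Lev_j\,\omega_j$. Hence $F\code s=E\,\omega_d$.
\end{proof}

\subsection*{Arrays}

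Code the empty sequence by $\zero$, and a sequence $v_0,\dots,v_i$ by $\tup{V,v_i}$, where $V$ codes $v_0,\dots,v_{i-1}$. A subset of the one-point set $[n]^0$ is coded by $\zero$ if it is nonempty and by $\one$ otherwise. A subset of $[n]^j$ is coded by the sequence of the codes of its $n$ slices, taken along the last coordinate.

\begin{lemma}\label{lem:schemes}
Let $d\ge1$. For the game and for each grid atom there is a scheme whose result $\omega_d$ on any string $s$ represents that operation on $[n]^d$.
\end{lemma}

\begin{proof}
Let $\Op(\alpha)$ be the type of the operation. Unless stated otherwise, $\Op_j(\beta,\alpha)=\Op(\alpha)$ and $\out_j$ is the identity. In the terms below, variables are shared only across connectives, and the required types are derived without $(sp)$. We show by induction on $j$ that $\omega_j$ represents the operation on $[n]^j$, with $e$ cut to its first $j$ coordinates in the case of $\Inc_e$.

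\emph{The game.} Let $\init=\lambda k.Q$, where $Q$ is the expansion of $\exists a_1\forall a_2\cdots\forall a_h.\,k\,a_1\cdots a_h$ by $\mathtt{or}$ and $\mathtt{and}$. Let
\[
\nil_j=\lambda k.k\,\zero\cdots\zero,\qquad
\cons_j^b=\lambda u\,t\,k.\ t\bigl(\lambda X_1\cdots X_h.\,u(\lambda x_1\cdots x_h.\,k\tup{X_1,x_1}\cdots\tup{X_h,x_h})\bigr).
\]
By induction on $i$, the term $t_{j,i}$ represents the game on the first $i$ slices, played in increasing order. This is the order of $[n]^j$, because the last coordinate is the most significant.

\emph{The atom $\In$.} Let $\init=\lambda x.x$ and $\nil_j=\lambda X.\zero$, and let
\[
\cons_j^\zero=\lambda u\,t\,\tup{X,x}.\,tX,\qquad\cons_j^\one=\lambda u\,t\,\tup{X,x}.\,(ux\AND tX).
\]
Then $\omega_j$ checks $\omega_{j-1}$ on exactly the slices whose index is in $W_s$.

\emph{The atom $\Inc_e$.} Let $\init=\lambda x\,y.\,\lif xy\zero$. If $e_j=0$, we compare corresponding slices:
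\[
\nil_j=\lambda X\,Y.\zero,\qquad\cons_j^b=\lambda u\,t\,\tup{X,x}\tup{Y,y}.\,(uxy\AND tXY).
\]
If $e_j=1$, we take $\Op_j(\beta,\alpha)=(\beta\lin\bt)\lin\alpha\lin\alpha\lin\bt$ and
\begin{gather*}
\nil_j=\lambda p\,X\,Y.\zero,\qquad\out_j=\lambda t.\,t(\lambda x.\zero),\\
\cons_j^b=\lambda u\,t\,p\,\tup{X,x}\tup{Y,y}.\,\bigl(px\AND t(\lambda x'.ux'y)XY\bigr).
\end{gather*}
Let $i\ge1$, and apply $t_{j,i}$ to a predicate $p$ and to sequences $x_0,\dots,x_{i-1}$ and $y_0,\dots,y_{i-1}$. By induction on $i$, the outcome is the conjunction of $p\,x_{i-1}$ and of $\omega_{j-1}\,x_{l-1}\,y_l$ for $1\le l<i$. So $\omega_j$ compares each slice of $X$ but the last with the next slice of $Y$, as required.
\end{proof}

\subsection*{Degree one}

Lemma~\ref{lem:grid} needs two dimensions. For $d=1$ we take $D=[2n]$ and use doubling instead. The \emph{line atoms} are $\Inc_0$ and $\Inc_1$ on this domain, together with
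\[
\Dbl(X,Y)\iff\forall i<n\,(i\in X\Rightarrow2i\in Y),\qquad
\In'(X)\iff\{2n-1-i:i\in W_s\}\subseteq X .
\]

\begin{lemma}\label{lem:line}
Let $n\ge1$, let $s'$ be the reversal of $s$, and identify $p\in[n]$ with $n+p\in D$. The structure $([n],+,W_{s'})$ is definable from the line atoms, by formulas independent of $s$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:grid}, the atoms define successor, order, the relation $y=2x$, and the set $\{2n-1-i:i\in W_s\}=n+W_{s'}$. The number $n$ is the least point without a double. We can then define parity, halving $x\mapsto\lfloor x/2\rfloor$, the powers of two, and the largest power of two $\mathrm{top}(x)\le x$ for $x\ge1$.

Let $\mathrm{top}(n)=2^\ell$ and $n\le x<2n$. Then $\mathrm{top}(x)$ is $2^\ell$ or $2^{\ell+1}$. For $0\le i\le\ell$, the number $\lfloor x/2^{\ell-i}\rfloor$ is the unique iterated half of $x$ whose top is $2^i$ in the first case and $2^{i+1}$ in the second. Its parity is the binary digit of $x$ of index $\ell-i$. So the $\ell+1$ lowest digits of $x$ are definable, with the point $2^i$ naming the digit of index $\ell-i$.

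Adjacent digit positions are related by doubling. By quantifying over sets of carries and of result digits, we can therefore define $x+y\equiv z+n\pmod{2^{\ell+1}}$ for $x,y,z$ in the upper half of $D$.

If moreover $x\le z$, then $|x+y-z-n|<n<2^{\ell+1}$, and the congruence is an equality. Conversely, $(x-n)+(y-n)=z-n$ implies both $x\le z$ and the congruence. This defines addition.
\end{proof}

A \emph{pass} consists of a linear type $A$, a substitution $\theta$ mapping its free variables to linear types over these variables, and closed terms $C^\zero,C^\one:A\lin A\theta$ of degree $0$. Put $C^s=C^{b_0}\circ\cdots\circ C^{b_{n-1}}$, which is the identity if $n=0$. Substitutions act from left to right.

\begin{lemma}\label{lem:pass}
Given passes $(A_i,\theta_i,C_i^\zero,C_i^\one)$ for $1\le i\le q$, there is a closed term $\mathtt{Par}$ such that $\mathtt{Par}\,\code s=\tup{C_1^s,\dots,C_q^s}$ for all $s$. For all substitutions $\tau_i$ of closed linear types for the variables of $A_i$, the term $\mathtt{Par}\,\code s$ has type $\bigotimes_i(A_i\tau_i\lin A_i\theta_i^n\tau_i)$ with degree $1$, by a derivation that gives $\code s$ a linear type.
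\end{lemma}

\begin{proof}
Rename the type variables of the passes apart. Let $\vec\alpha$ list them, and let $\theta$ and $\tau$ be the unions of the $\theta_i$ and of the $\tau_i$. Put $J=\bigotimes_i(A_i\tau_i\lin A_i)$ and
\[
\Step=\lambda b\,\tup{f_1,\dots,f_q}.\ \lif b{\tup{C_1^\zero\circ f_1,\dots,C_q^\zero\circ f_q}}{\tup{C_1^\one\circ f_1,\dots,C_q^\one\circ f_q}} .
\]
Since the types $A_i\tau_i$ are closed, $\Step$ has type $Z=\forall\vec\alpha.\,\bt\lin J\lin J\theta$ with degree $0$. So it has type $!Z$ with degree $1$.

The input has type $!Z\lin J\tau\lin J\theta^n\tau$ with degree $0$. To see this, instantiate the occurrence of $c$ applied to $b_l$ by $\theta^{n-1-l}\tau$, and merge the occurrences by $(m)$. The tuple $\tup{I,\dots,I}$ of identities has type $J\tau$. So we can take $\mathtt{Par}=\lambda s.\,s\ \Step\ \tup{I,\dots,I}$.
\end{proof}

\begin{lemma}\label{lem:one}
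For every formula $\varphi(X_1,\dots,X_h)$ over the line atoms there is a closed term $F$ such that, for all $s$, the term $F\code s$ is in $\prog_1$ and its value is the truth value of $\mathcal G\varphi$ on $[2n]$.
\end{lemma}

\begin{proof}
Let $V_0=\bt$ and $V_{i+1}=V_i\otimes\bt$. Subsets of $[2n]$ are coded as sequences of booleans, of type $V_{2n}$. We represent each operation by a term $\out(C_2^s(C_1^s\,\nil))$ made of two passes.

For the game, $\Inc_0$ and $\Inc_1$, take the scheme of dimension $1$ from Lemma~\ref{lem:schemes}, with its terms $\nil_1$ and $\out_1$. Both passes have $A=\Op_1(\bt,\alpha)$, $\theta(\alpha)=\alpha\otimes\bt$ and $C^b=\cons_1^b\,\init$. Use $\tau(\alpha)=V_0$ in the first pass and $\tau(\alpha)=V_n$ in the second. The two passes perform $2n$ steps in all, so they give the operation on $[2n]$, at $\alpha=V_{2n}$.

For $\In'$, do the same with the scheme for $\In$, but let the first pass use $\cons_1^\zero\,\init$ for both letters. In the second pass the step for $b_0$ is outermost, so $b_i$ governs position $2n-1-i$.

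For $\Dbl$, let $A=\alpha\lin\alpha'\lin\bt$, $\nil=\lambda X\,Y.\zero$ and $\out=I$. The first pass has $\theta(\alpha)=\alpha\otimes\bt$ and $\theta(\alpha')=(\alpha'\otimes\bt)\otimes\bt$. For both letters it uses
\[
\lambda t\,\tup{X,x}\tup{Y',y'}.\ Y'\bigl(\lambda Y\,y.\,((\lif xy\zero)\AND tXY)\bigr).
\]
Starting from $\tau(\alpha)=\tau(\alpha')=V_0$, it yields a term of type $V_n\lin V_{2n}\lin\bt$. This term compares position $i$ of its first argument with position $2i$ of its second, for all $i<n$. The second pass has $\theta(\alpha)=\alpha\otimes\bt$ and $\theta(\alpha')=\alpha'$, and it uses $\lambda t\,\tup{X,x}.\,tX$. Starting from $\tau(\alpha)=V_n$ and $\tau(\alpha')=V_{2n}$, it discards the upper half of the first argument.

Apply Lemma~\ref{lem:pass} to the $2q$ passes for the $q$ operations that $\Eval_\varphi$ needs, and put
\[
F=\lambda s.\ \mathtt{Par}\,s\,\Bigl(\lambda f_1f_1'\cdots f_qf_q'.\ \Eval_\varphi\bigl\langle\out^{(1)}(f_1'(f_1\,\nil^{(1)})),\dots,\out^{(q)}(f_q'(f_q\,\nil^{(q)}))\bigr\rangle\Bigr),
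\]
where the superscript indicates the operation. The term $F$ does not depend on the input. We type $\Eval_\varphi$ at $\alpha=V_{2n}$. The only rule $(sp)$ in the typing of $F\code s$ is the one on $\Step$.
\end{proof}

\subsection*{The characterization}

\begin{theorem}[Exact Characterization]\label{thm:main}
For every $d\ge1$, $\Lang_d=\ATIME(n^d)$. For every $d\ge2$, also $\Unif_d=\ATIME(n^d)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sound} gives $\Unif_d\subseteq\Lang_d\subseteq\ATIME(n^d)$. Conversely, let $L\in\ATIME(n^d)$.

Suppose $d\ge2$. By Lemmas~\ref{lem:normal} and~\ref{lem:grid}, there is a formula $\varphi$ over the grid atoms such that a nonempty $s$ is in $L$ exactly when $\mathcal G\varphi$ holds. A formula can test whether $D$ is empty, so we can make this hold for the empty string too. Combine the schemes of Lemma~\ref{lem:schemes} for the operations listed by Lemma~\ref{lem:formula}. Lemma~\ref{lem:iter}, with $E=\Eval_\varphi$, then shows that $L\in\Unif_d$.

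Suppose $d=1$. Apply Lemma~\ref{lem:normal} to the reversal of $L$, which is also in $\ATIME(n)$. By Lemma~\ref{lem:line}, the formula $\psi$ translates into a formula $\varphi$ over the line atoms, relativized to the upper half of $[2n]$. Moves in the lower half do not affect $\varphi$. So $s\in L$ exactly when $\mathcal G\varphi$ holds, with the empty string treated as before. Lemma~\ref{lem:one} gives $L\in\Lang_1$.
\end{proof}

\begin{corollary}
For every $d\ge1$, $\Lang_d\subsetneq\Lang_{d+1}$ and $\Lang_d\subseteq\DSPACE(n^d)\subseteq\mathrm{NSPACE}(n^d)\subseteq\Unif_{2d}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with the hierarchy $\ATIME(n^d)\subsetneq\ATIME(n^{d+1})$ \cite{PPR}, and with the inclusions $\ATIME(n^d)\subseteq\DSPACE(n^d)$ and $\mathrm{NSPACE}(n^d)\subseteq\ATIME(n^{2d})$ \cite{CKS}.
\end{proof}

Taking the union over $d$ recovers the characterization of PSPACE. When the whole program is the input of an evaluator, the exponent rises by one.

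\begin{corollary}\label{cor:eval}
Let $d\ge1$. The value of $M\in\prog_d$ can be computed deterministically with $O(|M|^{d+1}\log|M|)$ bits of work space. If it can be computed with $O(|M|^c)$ bits, where $c\ge1$, then $\ATIME(n^{d+1})\subseteq\DSPACE(n^c)$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:label} and~\ref{lem:run}, all runs have length at most $T=2|M|^{d+1}$. Evaluate the quantifiers of Lemma~\ref{lem:run}(2) depth first. This stores $2T$ bits and the records of one run, which proves the first claim.

For the second, let $L\in\ATIME(n^{d+1})$ and take the construction of Theorem~\ref{thm:main} in dimension $d+1$. Let $M_s$ be the term $\Lev_1\,\omega_1$ with $\code s$ substituted for $s_2,\dots,s_{d+1}$. Its value is $\zero$ exactly when $s\in L$. Written out as in its definition, $\omega_1$ has type $\Op(V_n)$ with degree $0$. So $M_s\in\prog_d$ by \eqref{eq:lev}. Moreover, $M_s$ is built from $O(n)$ copies of fixed terms and $d$ copies of $\code s$. Hence it has size $O(n)$ and can be written in space $O(n)$. Running the evaluator on it decides $L$ in space $O(n^c)$.
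\end{proof}

\section{Conclusion}

The degree of a derivation in $\STAB$ measures alternating time exactly: degree $d$ gives $\ATIME(n^d)$ for every $d\ge1$. The equality $\mathrm{PSPACE}=\mathrm{APTIME}$ guided the design of the system, and the individual degrees follow its alternating side. In particular, degree $d$ captures $\DSPACE(n^d)$ if and only if $\ATIME(n^d)=\DSPACE(n^d)$, which is a question about Turing machines alone.

We have not determined $\Unif_1$, the class of degree one with a single typing. Our construction for $d=1$ gives the input a type that depends on its length. The finite semantics of second-order linear types studied by Nguy\~{\^e}n \cite{Nguyen} suggests that $\Unif_1$ contains only regular languages. That semantics does not cover the sharing between a test and its branches, and we leave the question open.

\end{document}
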